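# Dissipative Superfluidity at Finite Temperature from the Exact Many-Body Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak two-body loss has been predicted to make a Bose–Einstein condensate superfluid without repulsive interactions. That prediction assumes zero temperature, Gaussian fluctuations, and times much shorter than the loss time. We remove all three assumptions. For the full many-body Lindblad equation with a momentum cutoff, we determine the dynamics rigorously in the joint thermodynamic and weak-coupling limit, over any finite number of loss times. From any temperature below $T_c$, the limiting superfluid fraction increases monotonically to one, and the normal fraction decays as $1/t$. Finite distortions of the condensate heal by the same law. The result holds without interactions, and for repulsive, attractive or dipolar interactions in any fixed ratio to the loss.

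*Introduction.—* A Bose–Einstein condensate (BEC) need not be a superfluid. A closed ideal gas conserves every momentum occupation, so a distorted phase never heals and a thermal cloud never follows the condensate. The restoring mechanism is usually supplied by repulsion. Condensates of dipolar molecules [1], which suffer two-body loss, raise the question of whether loss can supply it instead.

Li, Yu, Nakagawa and Ueda [2] argued that it can, finding phase rigidity without repulsion and a vanishing normal density. They start at absolute zero, keep fluctuations to quadratic order, and freeze the density. Later work established the gauge invariance of such response theories [3]. Bogoliubov treatments of lossy gases [4,5] also require a small noncondensed fraction. Beyond that regime, one has relied on a generalized Gibbs ansatz [6,7] or on diagrammatic resummation [8].

It is well known that bunching makes thermal particles decay faster than condensed ones [9]. Dogra *et al.* [10] predicted that three-body loss can therefore purify a gas kept in thermal equilibrium, provided that its condensed fraction exceeds a threshold. The rigorous positive-temperature dynamics known to us [11] concerns closed gases in mean-field scalings.

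In this Letter, we prove that weak two-body loss turns a partially condensed gas into a complete superfluid, with no threshold on the initial condensed fraction. The proof uses no closure assumption, works at fixed density in arbitrarily large volumes, and follows the gas while most of its particles are lost.

*Exact weak-loss dynamics.—* We regularize the model of Ref. [2] on the periodic lattice $(\mathbb Z/L\mathbb Z)^3$. The spacing is our unit of length and may be arbitrarily small in physical units. We keep $\varepsilon(k)=|k|^2/2m$ on the Brillouin zone $\mathbb B=[-\pi,\pi]^3$, extend it periodically, and set $\hbar=k_B=1$:

$$H=\sum_k\varepsilon(k)a_k^\dagger a_k+\frac\eta2\sum_{x,y}V_{x-y}\,a_x^\dagger a_y^\dagger a_ya_x, \tag{1}$$

$$\frac{d\rho}{dt}=-i[H,\rho]+\eta\gamma\sum_x\Big(a_x^2\rho\,a_x^{\dagger2}-\tfrac12\{a_x^{\dagger2}a_x^2,\rho\}\Big). \tag{2}$$

Here $\gamma>0$ is fixed and $\eta$ is small. The Fourier transform $\hat V(k)$ is any real, even, bounded, Riemann-integrable function. This includes $\hat V=0$ and the dipolar interaction $U_R[1-\varepsilon_{dd}(1-3\cos^2\theta_k)]$ for every $U_R$ and $\varepsilon_{dd}$.

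The initial state is a Glauber–Sudarshan mixture of coherent states, $\rho(0)=\mathbb E\,|\varphi(0)\rangle\langle\varphi(0)|$, with

$$\varphi_x(0)=\sum_{j=1}^Jc_je^{ip_j\cdot x}+\sum_kz_ke^{ik\cdot x}. \tag{3}$$

The $z_k$ are independent circular complex Gaussians with $\mathbb E|z_k|^2=f_L(k)/L^3$, where $f_L$ is the cell average of an integrable function $f\ge0$. The momenta $p_j$ are distinct, and at finite $L$ they are rounded to allowed values. The initial condensate and cloud densities are $\nu_j=|c_j|^2>0$ and $\nu_T=\int f\,d^3k/(2\pi)^3$.

For $J=1$, $p_1=0$ and $f=(e^{\varepsilon/T}-1)^{-1}$, this is the ideal gas at temperature $T<T_c$. By weak U(1) symmetry, averaging over the global phase changes none of the observables below.

Define $\Delta(k_1,k_2,k_3)=\varepsilon(k_1)-\varepsilon(k_2)+\varepsilon(k_3)-\varepsilon(k_1-k_2+k_3)$. We assume

$$\Delta(p_i,p_l,p_j)\ne0\quad\text{whenever } l\notin\{i,j\}. \tag{4}$$

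This condition is empty for $J=1$. Without umklapp, $\Delta=-(k_1-k_2)\cdot(k_3-k_2)/m$, so it also holds for any collinear momenta in the inner third of the zone.

Let $s=\eta t$, and let $n_j(s)$ and $\lambda(s)$ solve

$$\frac{dn_j}{ds}=-2\gamma(2n-n_j)n_j,\qquad\frac{d\lambda}{ds}=-4\gamma n\lambda, \tag{5}$$

where $n=n_T+\sum_jn_j$, $n_T=\lambda\nu_T$, $n_j(0)=\nu_j$ and $\lambda(0)=1$.

**Theorem.** *Let $\eta\to0$ and $L\to\infty$ at arbitrary relative rates. For every $S<\infty$, the exact solution of Eq. (2) satisfies*

$$\sup_{s\le S}\ \frac1{L^3}\sum_k\Big|\operatorname{Tr}\big[\rho(s/\eta)a_k^\dagger a_k\big]-L^3\sum_jn_j(s)\delta_{k,p_j}-\lambda(s)f_L(k)\Big|\to0. \tag{6}$$

Equations (5) are those that a Hartree–Fock closure suggests. The theorem shows that they are exact in this limit, including the macroscopic occupation of individual modes. The proof, given in the Supplemental Material, counts quantum fluctuations about a random classical field. The loss itself controls their nonlinear terms, and free dispersion averages out their sources.

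Direct differentiation shows that Eq. (5) is solved by

$$\lambda=e^{-2\nu_Tu}\prod_j(1-\nu_ju)^2,\qquad n_j=\frac{\lambda\nu_j}{1-\nu_ju},\qquad 2\gamma s=\int_0^u\frac{du'}{\lambda(u')}. \tag{7}$$

As $s\to\infty$, $u$ increases to $1/\max_j\nu_j$. Below, the limit of the theorem is always taken before $s\to\infty$.

*Vanishing of the normal fraction.—* Take one condensate with velocity $v_s=p_1/m$, where $p_1$ is interior to $\mathbb B$, and a cloud with mean velocity $v_n$. Multiplying the occupations in Eq. (6) by $k/m$ gives the two-fluid current

$$j(s)=n_1(s)\,v_s+n_T(s)\,v_n. \tag{8}$$

Neither coefficient depends on the velocities. The superfluid density, defined as in Ref. [2] by $\partial j/\partial v_s$, is thus $n_1$, and the normal density is $n_T$. The same factor $\lambda(s)$ multiplies the cloud's response to any short-range one-body probe of fixed duration, including a transverse one (Sec. S4).

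Let $\zeta=n_T/n_1$ and $\zeta_0=\nu_T/\nu_1>0$. Equation (7) gives $\zeta=\zeta_0(1-\nu_1u)$, which decreases strictly to zero. It also gives $2\gamma s\simeq e^{2\zeta_0}/[\nu_1(1-\nu_1u)]$ at large $s$. Hence

$$\frac{n_T}{n}\simeq\frac{\zeta_0e^{2\zeta_0}}{2\gamma\nu_1s},\qquad\frac jn\to v_s. \tag{9}$$

For every $T<T_c$ and every $\delta>0$, there is therefore a finite $s$ at which the exact condensed fraction exceeds $1-\delta$ for all sufficiently small $\eta$ and large $L$. The flow velocity of the gas locks to that of the condensate. An initial condensate is necessary, since for $J=0$ the theorem shows that none appears.

Reference [2] computes the normal density from the response to a uniform term $-v\cdot P$, with $P$ the total momentum. In the continuum, this response vanishes for every translation-invariant state, because $[P,\cdot\,]$ commutes with the Lindbladian and annihilates the state. That test cannot detect a thermal cloud, which is why we use Eq. (8).

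*Nonlinear phase rigidity.—* Now distort a superflow $p_1$ by adding components $p_2,\dots,p_J$ of finite amplitude and arbitrary phase. If $\nu_1>\nu_j$ for all $j\ge2$, Eq. (7) gives

$$\frac{n-n_1}{n_1}=\frac{1-\nu_1u}{\nu_1}\Big[\nu_T+\sum_{j\ge2}\frac{\nu_j}{1-\nu_ju}\Big]. \tag{10}$$

Every term decreases monotonically and vanishes as $1/s$, so the uniform superflow is restored. The condition is sharp: if another component is initially larger, that one is selected instead. The mechanism is the analogue of mode competition in a laser [12].

Neither the closed ideal gas nor an ideal gas with one-body loss has this property, since both keep all population ratios constant.

*Long-wavelength modes and stability.—* The theorem holds the momenta fixed as $\eta\to0$. For modes on the scale of the healing length, we add a separate result at $T=0$. It uses the linearized dissipative Gross–Pitaevskii equation [4], but does not freeze the density.

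The density is $1/(2\eta\gamma\tilde t)$, with $\tilde t=t+1/(2\eta\gamma\nu_1)$. Write $\psi=\psi_0(t)[1+(\chi+i\theta)\cos k\cdot x]$, $\xi=\varepsilon(k)\tilde t$ and $\beta=\hat V(k)/\gamma$. Then

$$\frac{d\chi}{d\xi}=\theta-\frac\chi\xi,\qquad\frac{d\theta}{d\xi}=-\Big(1+\frac\beta\xi\Big)\chi. \tag{11}$$

The function $w=\xi^{1/2}\chi$ obeys $w''+(1+\beta/\xi-3/4\xi^2)w=0$. This is the Coulomb wave equation with angular momentum $1/2$ and Sommerfeld parameter $-\beta/2$. Its solutions and their derivatives are bounded at infinity [13], so $\chi^2+\theta^2=O(1/t)$ for every real $\beta$.

A unit phase twist imposed at $\xi\to0$ selects the regular solution $w=F_{1/2}/(2C_{1/2})$. The normalization constant [13] satisfies $4C_{1/2}^2=\pi(1+\beta^2)/(1+e^{-\pi\beta})$, so

$$\chi^2+\theta^2\simeq\frac{1+e^{-\pi\beta}}{\pi(1+\beta^2)\,\varepsilon(k)\tilde t}\qquad(t\to\infty). \tag{12}$$

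The frozen-density stability boundary $\beta=-\sqrt3$ of Refs. [2,4] is thus replaced by a crossover. Attraction produces a finite gain, exponentially large in $|\beta|$, followed by decay.

*Experimental signatures.—* For one condensate, eliminating $u$ from Eq. (7) gives

$$\frac{n}{n(0)}=\frac{\zeta(1+\zeta)e^{2\zeta}}{\zeta_0(1+\zeta_0)e^{2\zeta_0}}. \tag{13}$$

This relation contains no adjustable parameter and can be tested by time-of-flight imaging of a box-trapped gas. For example, a superfluid fraction of $0.6$ rises to $0.8$ when 12% of the particles remain.

The relevant regime is collisionless: loss, of order $\eta$, must be faster than elastic scattering, of order $\eta^2$. It includes the weak-loss gas with no interaction, but not shielded gases whose elastic collisions dominate.

*Conclusion.—* We have proved that weak two-body loss raises the superfluid fraction toward one from any temperature below $T_c$, and restores a superflow after finite distortions. The theorem concerns leading order in $\eta$ at fixed cutoff. It does not resolve the quantum depletion, which vanishes in this limit, and it makes no claim about a Landau critical velocity.

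---

# Supplemental Material

Counting fluctuations about a coherent state is a standard tool for mean-field limits [14]. The final truncation argument follows Yudovich [15].

## S1. Construction of the Comparison Field

Put $W=V-i\gamma\delta_{x,0}$, so that $\hat W=\hat V-i\gamma$, and let $\omega=\sup|\hat W|$. Let $h$ be the one-body matrix with eigenvalues $\varepsilon(k)$. Its absolute row sums are bounded uniformly in $L$, because the Fourier coefficients of $k^2$ on $[-\pi,\pi]$ are summable.

Constants $C,c>0$ may depend on $S$ and the fixed data. They do not depend on $\eta$ or $L$, nor on the auxiliary parameters $R,r,\tau$ unless these appear as subscripts. The symbol $o(1)$ refers to the limit of the theorem at fixed $R,r,\tau$, uniformly for $t\le S/\eta$.

Let $\rho_z(t)$ solve Eq. (2) starting from $|\varphi(0)\rangle$, so that $\rho=\mathbb E\rho_z$. All moments of the particle number are finite and nonincreasing, which justifies differentiating polynomial expectations. We use the following notation:

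- $\langle A\rangle=\operatorname{Tr}\rho_zA$ and $\|A\|_\rho=\langle A^\dagger A\rangle^{1/2}$ for operators.
- $[\![\,\cdot\,]\!]$ is the average over the site $x$ and over $z$.
- $\|u\|_p=[\![|u|^p]\!]^{1/p}$ for classical fields.

Plancherel's theorem gives, for any operators $A_x$,

$$\sum_x\|(W*A)_x\|_\rho^2\le\omega^2\sum_x\|A_x\|_\rho^2,\qquad\sum_x|W_x|^2\le\omega^2. \tag{S1}$$

Let $\alpha$ label the terms of Eq. (3), with momenta $k_\alpha$. A label is either a condensate index $j$ or a cloud mode $k$, with weights $w_j=n_j(s)$ and $w_k=\lambda(s)f_L(k)/L^3$. Define $\varphi_x(t)=\sum_\alpha A_\alpha(t)e^{ik_\alpha\cdot x}$ by

$$i\dot A_\alpha=[\varepsilon(k_\alpha)+\eta\Omega_\alpha]A_\alpha,$$

$$\Omega_\alpha=\sum_{\alpha'}[\hat W(0)+\hat W(k_\alpha-k_{\alpha'})]w_{\alpha'}-\hat W(0)w_\alpha\mathbf 1_{\alpha\in\mathrm{cond}}. \tag{S2}$$

The $\Omega_\alpha$ are deterministic and bounded. Their imaginary parts are $-\gamma(2n-n_j)$ for condensates and $-2\gamma n$ for the cloud. Hence $\mathbb E|A_\alpha|^2=w_\alpha$ at all times, by Eq. (5), and each $w_\alpha$ is nonincreasing.

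The field satisfies $i\dot\varphi=h\varphi+\eta G$, where $G_x=\sum_\alpha\Omega_\alpha A_\alpha e^{ik_\alpha\cdot x}$ and $\|G\|_2\le C$.

For $R\ge1$, write $\varphi^<=\varphi\mathbf 1_{|\varphi|^2\le R}$ and $\varphi^>=\varphi-\varphi^<$. Since $\varphi_x$ is a bounded term plus a Gaussian of bounded variance,

$$\|\varphi\|_4\le C,\qquad\|\varphi^>\|_4\le Ce^{-cR}. \tag{S3}$$

Finally, set

$$b_x=a_x-\varphi_x(t),\qquad q_x=b_x^\dagger b_x,\qquad\hat n_x=a_x^\dagger a_x,\qquad D(t)=[\![\langle q\rangle]\!].$$

Then $D(0)=0$ and $D\le2[\![\langle\hat n\rangle]\!]+2\|\varphi\|_2^2\le C$.

Expand $a=\varphi+b$ and apply Cauchy–Schwarz. The one-body density matrices of $\rho(t)$ and of the random field $\varphi(t)$ then differ, in trace norm per site, by at most

$$D+2\|\varphi\|_2D^{1/2}. \tag{S4}$$

Taking diagonal elements in momentum space, Eq. (6) follows once we show that $\sup_{t\le S/\eta}D\to0$.

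## S2. Derivation of the Fluctuation Bound

The adjoint Lindbladian, together with the equation for $\varphi$, gives $b_x$ the time derivative

$$-i(hb)_x-i\eta Z_x,\qquad Z_x=(W*\hat n)_xa_x-G_x. \tag{S5}$$

For jump operators $L_x$, the correction to the product rule for $AB$ is $\sum_x[L_x^\dagger,A][B,L_x]$. It vanishes for $B=b_y$. Thus the ordinary product rule applies to $b_x^\dagger b_x$ and $b_xb_y$, and

$$\dot D=2\eta\operatorname{Im}[\![\langle b^\dagger Z\rangle]\!].$$

For a kernel $K$, let $\Pi[K]=[\![\sum_yK_{xy}\langle b_x^\dagger b_y^\dagger\rangle]\!]$. Define

$$F=(W*|\varphi|^2)\varphi-G,\qquad K_{xy}=W_{x-y}\varphi_x\varphi_y,\qquad K^<_{xy}=W_{x-y}\varphi_x^<\varphi_y^<.$$

**Lemma 1.**

(a) *$\dot D\le C\eta$. This holds for any Hermitian $h(t)$ and any solution of $i\dot\varphi=h\varphi+\eta G$ with $\|\varphi\|_4$ and $\|G\|_2$ bounded.*

(b) *For the field (S2),*

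$$\dot D\le C\eta(RD+e^{-cR})+2\eta\operatorname{Im}\big(\Pi[K^<]+[\![F\langle b^\dagger\rangle]\!]\big). \tag{S6}$$

*Proof.* Insert $a=b+\varphi$ and $\hat n=|\varphi|^2+q+\bar\varphi b+\varphi b^\dagger$. Since $b^\dagger(V*\hat n)b$ is Hermitian,

$$\frac{\dot D}{2\eta}=-\gamma[\![\langle b^\dagger\hat nb\rangle]\!]+\operatorname{Im}[\![\varphi\langle b^\dagger\,W*(q+\bar\varphi b)\rangle]\!]+\operatorname{Im}\Pi[K]+\operatorname{Im}[\![F\langle b^\dagger\rangle]\!].$$

Let $X=[\![|\varphi|^2\langle q\rangle]\!]$ and $Y=[\![\langle q^2\rangle]\!]$. For the first term,

$$\langle b^\dagger\hat nb\rangle=\|(b+\varphi)b\|_\rho^2\ge\tfrac12\|b^2\|_\rho^2-|\varphi|^2\|b\|_\rho^2=\tfrac12\langle q^2\rangle-(\tfrac12+|\varphi|^2)\langle q\rangle.$$

By Eq. (S1), the second term is at most $\omega\sqrt{XY}+\omega X\le\gamma Y/4+CX$. Therefore

$$\frac{\dot D}{2\eta}\le-\frac\gamma4Y+C(D+X)+\operatorname{Im}\Pi[K]+\operatorname{Im}[\![F\langle b^\dagger\rangle]\!]. \tag{S7}$$

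Since $\langle q\rangle^2\le\langle q^2\rangle$, we have $D\le Y^{1/2}$ and $[\![|u|^2\langle q\rangle]\!]\le\|u\|_4^2Y^{1/2}$ for any field $u$. Equation (S1) and $\|b^\dagger\|_\rho^2=\langle q\rangle+1$ then give

$$\big|\Pi[W_{x-y}u_xv_y]\big|\le\omega\,[\![|u|^2\langle q\rangle]\!]^{1/2}[\![|v|^2(\langle q\rangle+1)]\!]^{1/2}\le\omega\|u\|_4\|v\|_4(1+Y^{1/2}). \tag{S8}$$

Also, $|[\![F\langle b^\dagger\rangle]\!]|\le\omega\|\varphi\|_4^2X^{1/2}+\|G\|_2D^{1/2}$. The right side of Eq. (S7) is thus at most $-\gamma Y/4+C(1+Y^{1/2})\le C$, which proves (a).

For (b), use $X\le RD+\|\varphi^>\|_4^2Y^{1/2}$, and apply Eq. (S8) to

$$K-K^<=W_{x-y}(\varphi_x^>\varphi_y+\varphi_x^<\varphi_y^>).$$

By Eq. (S3), the terms containing $\varphi^>$ total at most $Ce^{-cR}(1+Y^{1/2})$. This is at most $\gamma Y/4+C'e^{-cR}$. ∎

We need one more bound on pair terms. For a random kernel $K'$, let $|K'|^2=[\![\sum_y|K'_{xy}|^2]\!]$. If its operator norm is at most $\kappa$ for every $z$, then

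$$|\Pi[K']|\le\kappa D+|K'|\,D^{1/2}. \tag{S9}$$

To see this, put $B_x^\dagger=\sum_yK'_{xy}b_y^\dagger$. Then $\|B_x^\dagger\|_\rho^2=\|B_x\|_\rho^2+\sum_y|K'_{xy}|^2$ and $[\![\|B\|_\rho^2]\!]\le\kappa^2D$. Cauchy–Schwarz gives Eq. (S9).

## S3. Averaging of the Source Terms

On a time window $I=[t_0,t_0+\tau]$, let $U_t=e^{-ih(t-t_0)}$ and define

$$F^{\rm av}=\frac1\tau\int_IU_t^\dagger F\,dt,\qquad K^{\rm av}=\frac1\tau\int_IU_t^\dagger K\,\bar U_t\,dt,$$

where the bar denotes complex conjugation.

**Lemma 2.** *We have $\|F\|_4\le C$. Moreover, uniformly in the window,*

$$\|F^{\rm av}\|_2+|K^{\rm av}|\le\sigma_\tau+o(1),$$

*where $\sigma_\tau\to0$ as $\tau\to\infty$.*

*Proof.* Write $A_i,w_i,k_i$ for the quantities with label $\alpha_i$. Then

$$(W*|\varphi|^2)\varphi=\sum_{\alpha_1,\alpha_2,\alpha_3}\hat W(k_1-k_2)A_1\bar A_2A_3\,e^{i(k_1-k_2+k_3)\cdot x}.$$

Split $F=F^0+F^1$, where $F^1$ contains the triples with $\alpha_2\notin\{\alpha_1,\alpha_3\}$.

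*Diagonal terms.* By Eq. (S2), $F^0=\sum_\alpha A_\alpha\Gamma_\alpha e^{ik_\alpha\cdot x}$, with

$$\Gamma_\alpha=\sum_{\alpha'\in\mathrm{cloud}}[\hat W(0)+\hat W(k_\alpha-k_{\alpha'})](|A_{\alpha'}|^2-w_{\alpha'})-\hat W(0)|A_\alpha|^2\mathbf 1_{\alpha\in\mathrm{cloud}}.$$

Independence gives $\mathbb E|A_\alpha\Gamma_\alpha|^2\le Cw_\alpha\sum_kw_k^2$. The cloud terms of $F^0$ are mutually orthogonal, because $\Gamma_\alpha$ depends only on moduli. Hence $\mathbb E|F_x^0|^2\le C\max_kw_k$, which tends to zero because $f$ is integrable. By unitarity, the same bound holds for the squared $\|\cdot\|_2$ norm of its time average.

*Off-diagonal terms.* Divide the triples in $F^1$ into at most $(J+1)^3$ classes, according to which positions carry which condensate labels. Within a class, phase invariance makes the monomials $A_1\bar A_2A_3$ orthogonal unless they differ by $\alpha_1\leftrightarrow\alpha_3$. Their second moments are at most $2w_1w_2w_3$.

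It follows that $\mathbb E|F_x|^2\le C$. For a polynomial $P$ of degree at most three in Gaussian variables, hypercontractivity [16] gives $\mathbb E|P|^4\le C(\mathbb E|P|^2)^2$. Thus $\|F\|_4\le C$.

On $I$, we have $A_\alpha(t)=A_\alpha(t_0)e^{-i\varepsilon(k_\alpha)(t-t_0)}[1+O(\eta\tau)]$, with a deterministic error. Averaging multiplies each term of $F^1$ by $M_\tau(\Delta)+O(\eta\tau)$, where

$$M_\tau(\Delta)=\frac1\tau\int_0^\tau e^{-i\Delta t}dt,\qquad|M_\tau(\Delta)|\le\min\Big(1,\frac2{\tau|\Delta|}\Big).$$

Orthogonality now gives

$$\|F^{\rm av}\|_2^2\le C\sum_{\alpha_2\notin\{\alpha_1,\alpha_3\}}w_1w_2w_3\,|M_\tau(\Delta(k_1,k_2,k_3))|^2+o(1). \tag{S10}$$

*Pair kernel.* In Fourier form,

$$K_{xy}=\sum_{\alpha_1,\alpha_3}A_1A_3\,\frac1{L^3}\sum_{k_2}\hat W(k_2-k_1)\,e^{ik_2\cdot x+i(k_1+k_3-k_2)\cdot y}.$$

Averaging produces the same factor $M_\tau(\Delta)+O(\eta\tau)$. Orthogonality of the monomials within each class, followed by Plancherel's theorem in $y$, gives

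$$|K^{\rm av}|^2\le C\sum_{\alpha_1,\alpha_3}w_1w_3\,\frac1{L^3}\sum_{k_2}|M_\tau(\Delta(k_1,k_2,k_3))|^2+o(1). \tag{S11}$$

*Resonant sets.* Bound the weights by their initial values. Since $\Delta$ is continuous, the sums in Eqs. (S10) and (S11) converge as $L\to\infty$ to integrals against finite sums of product measures. Each factor is either a point mass at some $p_j$ or absolutely continuous. The set $\{\Delta=0\}$ is null in every case:

1. Suppose that $k_2$ is absolutely continuous. For fixed $k_1$ and $k_3$, $\Delta$ is piecewise quadratic in $k_2$, with nonzero Hessian.
2. Suppose that $k_2=p_l$ and one other momentum, say $k_1$, is absolutely continuous. Then $k_3\ne p_l$ almost everywhere, since the label $\alpha_3=l$ is excluded. For such $k_3$, $\Delta$ is piecewise affine in $k_1$, with nonzero gradient.
3. If all three factors are point masses, assumption (4) applies.

By dominated convergence, the integrals tend to zero as $\tau\to\infty$. ∎

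## S4. Proof of the Theorem

**A moment bound from the loss.** Let $Q=[\![\langle\hat n^2\rangle]\!]$. The exact particle balance is

$$\frac d{dt}[\![\langle\hat n\rangle]\!]=-2\eta\gamma[\![\langle\hat n^2-\hat n\rangle]\!].$$

Integrating it gives

$$\eta\int_0^{S/\eta}Q\,dt\le[\![\langle\hat n\rangle]\!]_{t=0}\Big(\frac1{2\gamma}+S\Big)\le C. \tag{S12}$$

**Free evolution within a window.** We claim that, for every lattice shift $\ell$,

$$\|\langle Z\rangle\|_{4/3}+[\![|\langle Z_xb_{x+\ell}\rangle|]\!]+[\![|\langle b_{x+\ell}Z_x\rangle|]\!]\le C(1+Q). \tag{S13}$$

This follows from Cauchy–Schwarz, Hölder's inequality and $\|G\|_2\le C$, together with four facts:

- The field $\|(W*\hat n)_x^\dagger\|_\rho$ has $L^2$ norm at most $\omega Q^{1/2}$, by Eq. (S1).
- The field $\|a_x\|_\rho$ has $L^4$ norm at most $Q^{1/4}$.
- We have $\|a_xb_y\|_\rho\le\langle\hat n_x\hat n_y\rangle^{1/2}+|\varphi_y|\,\|a_x\|_\rho$. At fixed $y-x$, its $L^2$ norm is at most $Q^{1/2}+CQ^{1/4}$.
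- The commutator is $[b_y,Z_x]=W_{x-y}a_ya_x$.

Let $P_{xy}=\langle b_xb_y\rangle$ and $e_I=\eta\int_I(1+Q)\,dt$. The matrix $U_t$ is translation invariant, with absolute row sums at most $e^{C\tau}$. Duhamel's formula applied to Eq. (S5) therefore gives, for $t\in I$,

$$\|\langle b\rangle_t-U_t\langle b\rangle_{t_0}\|_{4/3}+\sup_\ell\,[\![|(P_t-U_tP_{t_0}U_t^{T})_{x,x+\ell}|]\!]\le C_\tau e_I. \tag{S14}$$

**Truncation of the interaction range.** Let $\hat W^r$ be the $r$th Fejér mean of $\hat W$. Then $W^r$ has finite range and $|\hat W^r|\le\omega$. Riemann integrability gives

$$\Big(\sum_x|W_x-W_x^r|^2\Big)^{1/2}=\delta_r+o(1),$$

where $\delta_r\to0$ as $r\to\infty$.

Put $K^r_{xy}=W^r_{x-y}\varphi_x^<\varphi_y^<$. The operator norms of $K^<$, $K^r$ and $(K^r)^{\rm av}$ are at most $\omega R$. Also,

$$|K^<-K^r|\le R\delta_r+o(1),\qquad|K-K^<|\le2\omega\|\varphi\|_4\|\varphi^>\|_4\le Ce^{-cR}.$$

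The norm $|\cdot|$ is invariant under multiplication by unitaries, so Lemma 2 implies

$$|(K^r)^{\rm av}|\le\sigma_\tau+R\delta_r+Ce^{-cR}+o(1). \tag{S15}$$

**The estimate on one window.** The kernel $K^r$ is bounded and has finite range, and $\|F\|_4\le C$. Equation (S14) therefore yields

$$\int_I\big(\Pi[K^r]+[\![F\langle b^\dagger\rangle]\!]\big)dt=\tau\big(\Pi[(K^r)^{\rm av}]+[\![F^{\rm av}\langle b^\dagger\rangle]\!]\big)_{t_0}+O(C_{R,r,\tau}e_I),$$

where the quantum expectations on the right are taken at time $t_0$.

Apply Eq. (S9) to $(K^r)^{\rm av}$ and to $K^<-K^r$, and use $|[\![F^{\rm av}\langle b^\dagger\rangle]\!]|\le\|F^{\rm av}\|_2D^{1/2}$. With $D_*(t)=\sup_{t'\le t}D(t')$, Eqs. (S6) and (S15) give

$$D(t_0+\tau)-D(t_0)\le C\eta\int_I\big[RD_*+e^{-cR}+R\delta_r+\sigma_\tau+o(1)\big]dt+\eta\,C_{R,r,\tau}e_I. \tag{S16}$$

**Summation over windows.** Fix $0\le s_0<s\le S$, and sum Eq. (S16) over consecutive windows starting at $s_0/\eta$. By Eq. (S12), the last terms total $O(\eta)$. By Lemma 1(a), a final incomplete window increases $D$ by at most $C\eta\tau$.

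Define $d(s)=\limsup D_*(s/\eta)$ along any sequence with $\eta\to0$ and $L\to\infty$. Take this limit using Fatou's lemma for the bounded functions $D_*$, and then send $\tau,r\to\infty$. We obtain

$$d(s)\le d(s_0)+CR\int_{s_0}^sd(s')\,ds'+Ce^{-cR},$$

with $C$ and $c$ independent of $R$ and $s_0$. Gronwall's inequality gives

$$d(s)\le\big[d(s_0)+Ce^{-cR}\big]e^{CR(s-s_0)}.$$

If $d(s_0)=0$, letting $R\to\infty$ shows that $d(s)=0$ for $s-s_0<c/C$. Since $d(0)=0$, finitely many such steps give $d(S)=0$. Equation (S4) now proves the theorem. ∎

**Response to a probe.** At time $s/\eta$, add to $h$ a Hermitian matrix $h'(t)$ for a fixed duration, with absolute row sums bounded uniformly in $L$. Continue the comparison field by $i\dot\varphi=(h+h')\varphi$, so that $G=0$. Then $\|\varphi\|_4$ stays bounded, and Lemma 1(a) shows that $D$ increases by only $O(\eta)$.

By Eq. (S4), the limiting one-body density matrix follows this linear evolution. Its cloud part starts from $\lambda(s)f_L$. The cloud's response is therefore $\lambda(s)$ times its initial value, as stated below Eq. (8).

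## References

[1] N. Bigagli *et al.*, Nature **631**, 289 (2024).

[2] H. Li, X.-H. Yu, M. Nakagawa and M. Ueda, *Dissipative Superfluidity in a Molecular Bose-Einstein Condensate*, arXiv:2406.08868.

[3] H. Li, X.-H. Yu, M. Nakagawa and M. Ueda, arXiv:2602.13632.

[4] C. Wang, C. Liu and Z.-Y. Shi, Phys. Rev. Lett. **129**, 203401 (2022); C. Liu, Z. Shi and C. Wang, SciPost Phys. **16**, 116 (2024).

[5] J. Despres, L. Mazza and M. Schirò, arXiv:2502.09008.

[6] F. Lange, Z. Lenarčič and A. Rosch, Phys. Rev. B **97**, 165138 (2018).

[7] I. Bouchoule, B. Doyon and J. Dubail, SciPost Phys. **9**, 044 (2020); S. Rowlands, I. Lesanovsky and G. Perfetto, arXiv:2311.04018.

[8] H. Hosseinabadi and R. Moessner, arXiv:2609.09305.

[9] Yu. Kagan, B. V. Svistunov and G. V. Shlyapnikov, JETP Lett. **42**, 209 (1985); E. A. Burt *et al.*, Phys. Rev. Lett. **79**, 337 (1997).

[10] L. H. Dogra *et al.*, *Can three-body recombination purify a quantum gas?*, arXiv:1905.09811.

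[11] M. Caporaletti, A. Deuchert and B. Schlein, arXiv:2203.17204; T. Chen and M. Hott, arXiv:2106.03825.

[12] W. E. Lamb, Phys. Rev. **134**, A1429 (1964).

[13] *NIST Digital Library of Mathematical Functions*, Chap. 33.

[14] K. Hepp, Commun. Math. Phys. **35**, 265 (1974); I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009).

[15] V. I. Yudovich, USSR Comput. Math. Math. Phys. **3**, 1407 (1963).

[16] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.
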